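\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newcommand{\Opt}{\operatorname{\mathsf{Opt}}}
\newcommand{\WEq}{\operatorname{\mathsf{WEq}}}
\newcommand{\BEq}{\operatorname{\mathsf{BEq}}}
\newcommand{\PoA}{\operatorname{\mathsf{PoA}}}
\newcommand{\PoS}{\operatorname{\mathsf{PoS}}}
\newcommand{\BR}{\operatorname{\mathsf{BR}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\boldsymbol{\delta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dynamic Atomic Congestion Games:\\ Short Proofs by Counting Exit Slots}
\author{Claude}
\date{Autonomous unpublished manuscript}
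\maketitle

\begin{abstract}
Scarsini, Schr\"oder and Tomala determined the optimal latency and the worst equilibrium latency of a dynamic atomic congestion game on a parallel network, and showed that the two flows eventually agree. We give a short proof of their theorem. Each edge is viewed as offering a fixed number of exit slots per stage. The pigeonhole principle gives every player a deadline, and under one tie-breaking rule all late generations arrive exactly at their deadlines. The transient phase is never computed.

Counting slots also proves their results on optimal flows in general networks, on chains of parallel networks, and on seasonal inflows. It further yields networks with $n$ vertices whose price of anarchy and Braess ratio are $n-1$ and whose price of stability is $1$.

\bigskip
\noindent\textbf{Keywords}: network games, dynamic flows, deterministic queues, price of anarchy, seasonality.
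\end{abstract}

\section{Introduction}

When traffic is modeled over time, a queue formed by early travelers can delay everyone who follows. Selfish users may then end up on the very roads that a planner would assign to them, and still pay more. \citet{SST}, henceforth SST, made this precise for indivisible players who enter a network in successive generations. On a parallel network, the worst equilibrium eventually carries the optimal flow, yet every player pays the transit cost of the longest edge in use.

Their proof follows the queues from the empty network to the steady state. We show that this can be avoided. It suffices to know that some player must eventually take the longest edge that is needed, and that from then on each generation forces the next one to use it too.

\subsection{Model}

At every stage finitely many players leave a common source for a common destination. Each edge has a transit cost and a capacity. Players in excess of the capacity wait in a first-in first-out queue, where ties are settled by a fixed priority order. A planner minimizes the long-run average latency. In equilibrium, each player reaches every vertex of her route as early as she can.

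\subsection{Results}

Our main purpose is a short proof of Theorem~4.1 of SST, their central result on parallel networks, which is also Theorem~\ref{th:parallel} here. The original proof computes the stages at which successive edges come into use, and controls the resulting rounding errors by two inductions. It is written for an inflow equal to the capacity. We replace it by Lemmas~\ref{le:deadline} and~\ref{le:lock}, each proved in one paragraph, which treat all inflows up to capacity at once. The optimum comes from one averaging argument, Lemma~\ref{le:average}, which proves their Theorem~3.2 as well.

The rest of the paper is not needed for that theorem. It shows that the other principal results of SST can be obtained in the same way. Their Theorem~4.2, on chains, follows by applying the two lemmas to each module. Their Proposition~6.3, on seasonal inflows, follows by changing the deadlines. This dispenses with the splitting of capacities, the monotonicity claim, and the transformation of strategies in the original proof. We prove their Proposition~5.5, on the ratio $n-1$, with a different network.

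The only outside fact that we use is the integrality of minimum-cost flows, and it is not needed for parallel networks.

\subsection{Related literature}

The model and the five results just listed are due to SST, whose arXiv numbering we follow. The tie-breaking rule of Lemma~\ref{le:lock} is also theirs, as is the intuition that queues on short edges grow until all latencies are equal. What we contribute is the proofs.

Exit slots amount to the time-expanded network of \citet{FF}, who also introduced the repetition of a static flow over time. Passing from long-run averages to a static problem is a standard device; see \citet{Orlin} for infinite-horizon flows. The backlog used for seasonal inflows is that of a single queue, as in \citet{Lindley}.

Earliest-arrival labels come from the nonatomic theory of \citet{KS}. The sequential construction of atomic equilibria appears in \citet{WHK} and in SST. Related no-overtaking properties are proved by \citet{Cao17} and by \citet{SSS}. Lemma~\ref{le:greedy} is a version of these known facts, and we include its proof.

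The closest later work that we know is that of \citet{SSS}, on the makespan of finitely many players in a chain of parallel networks. They show that preferring long queues gives a worst equilibrium. They also prove, by an exchange argument with a dummy player, that its arrival times are monotone in the starting times. We need neither fact, since we compare each equilibrium with explicit deadlines. \citet{Cao22} bound equilibrium latencies in series-parallel networks by a token technique. For nonatomic flows, \citet{CCO} prove convergence to a steady state by means of a bounded potential, and \citet{CDW} derive the maximum equilibrium latency in a class of networks that includes chains.

The network of Section~\ref{se:efficiency} is a variation on the Braess graphs of \citet{Rou}, which SST use for the same purpose.

\subsection{Organization of the paper}

Section~\ref{se:model} recalls the game and introduces slots. Section~\ref{se:optimum} treats the planner, and Section~\ref{se:simple} treats equilibria of parallel networks and their chains. Sections~\ref{se:efficiency} and~\ref{se:seasonal} deal with efficiency and with seasonal inflows. Section~\ref{se:conclusion} lists some open questions. The proofs are in the Appendix.

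\section{The model}\label{se:model}

A network $\cN$ is a finite directed multigraph with a source $s$ and a destination $d$. No edge enters $s$ or leaves $d$, and every vertex lies on a \emph{route}, that is, a path from $s$ to $d$. Edge $e$ has an integer transit cost, or length, $\tau_e\ge0$ and an integer capacity $\gamma_e\ge1$. The capacity $\gamma$ of $\cN$ is that of a minimum cut.

At stage $t=1,2,\dots$ a generation $G_t$ of $\delta_t$ players departs from $s$. We number the players $1,2,\dots$ by priority, earlier generations first, and write $t_i$ for the departure stage of player $i$. The players with smaller numbers are her \emph{predecessors}. Until Section~\ref{se:seasonal}, the inflow is a constant $\delta$ with $1\le\delta\le\gamma$.

A profile $\sigma$ assigns a route to each player. A player who enters $e$ at stage $a$ joins the queue at its head at stage $a+\tau_e$. The queue is ordered by stage of entry and then by priority. At each stage its first $\gamma_e$ members, or all of them if there are fewer, leave $e$ and enter their next edge. A player's \emph{latency} is her arrival stage at $d$ minus her departure stage. It is the sum of her transit cost and her waiting time.

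Let $\bar L_T(\sigma)$ be the total latency of $G_1,\dots,G_T$ divided by $T$. Let $N_t^r(\sigma)$ be the number of members of $G_t$ who choose route $r$.

\begin{definition}
A profile $\sigma$ is \emph{optimal} if $\limsup_T\bar L_T(\sigma)\le\liminf_T\bar L_T(\sigma')$ for all $\sigma'$. In that case $\Opt(\cN,\delta)=\lim_T\bar L_T(\sigma)$.
\end{definition}

\begin{definition}
A profile is an \emph{equilibrium} if no player can reach a vertex of her route earlier by changing her route. The supremum and the infimum of $\limsup_T\bar L_T$ over equilibria are denoted by $\WEq(\cN,\delta)$ and $\BEq(\cN,\delta)$.
\end{definition}

These are the uniformly fastest route equilibria of SST. We think of edge $e$ as having $\gamma_e$ \emph{slots} at each stage, one for each player who may leave it at that stage.

\begin{lemma}\label{le:slot}
A player who enters $e$ at stage $a$ takes an earliest slot of $e$, at stage $a+\tau_e$ or later, that is not taken by a player ahead of her.
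\end{lemma}

\section{Socially optimal strategies}\label{se:optimum}

A static flow $z\ge0$ from $s$ to $d$ is \emph{feasible} if $z_e\le\gamma_e$ for all $e$. Its cost is $\sum_e\tau_ez_e$. Let $c^*$ be the least cost of a feasible real-valued flow of value $\delta$. Since the capacities and $\delta$ are integers, this minimum is attained by an integer flow \citep[Chapter~9]{AMO}.

\begin{theorem}[SST, Theorem 3.2]\label{th:optimum}
Let $F^*$ be an integer flow over routes that induces a feasible flow of value $\delta$ and cost $c^*$. The profile with $N_t^r=F^*_r$ for all $t$ and $r$ is optimal, and $\Opt(\cN,\delta)=c^*$.
\end{theorem}

The reason is that, when the average latency is finite, almost all of the first $T$ generations have arrived by stage $T+\sqrt T$. Up to that stage edge $e$ has only about $\gamma_eT$ slots. So the average flow is feasible in the limit.

\section{Equilibria for simple network topologies}\label{se:simple}

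\subsection{Parallel networks}

In a parallel network all edges go from $s$ to $d$. Fix an order $\prec$ on the edges along which lengths do not decrease. Let $f$ be the edge such that
\[
\sum_{e\prec f}\gamma_e<\delta\le\sum_{e\preceq f}\gamma_e ,
\]
and put $\theta=\tau_f$. Filling the edges in this order gives a minimum-cost flow $\kappa$, with
\[
\kappa_e=\gamma_e\ \ (e\prec f),\qquad
\kappa_f=\delta-\sum_{e\prec f}\gamma_e\ge1,\qquad
\kappa_e=0\ \ (e\succ f).
\]

\begin{theorem}[SST, Theorem 4.1]\label{th:parallel}
For every parallel network and every $\delta\le\gamma$,
\[
\Opt(\cN,\delta)=\sum_e\kappa_e\tau_e,\qquad \WEq(\cN,\delta)=\delta\theta .
\]
Moreover, there are an optimal profile $\sigma^{\Opt}$, a worst equilibrium $\sigma^{\WEq}$ and a stage $t_0$ such that
\[
N_t^e(\sigma^{\Opt})=N_t^e(\sigma^{\WEq})=\kappa_e\qquad\text{for all $e$ and all $t\ge t_0$.}
\]
\end{theorem}

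The idea is to give $G_t$ the deadline $t+\theta$. If earlier generations meet their deadlines, then at least $\delta$ slots at stage $t+\theta$ are left for $G_t$, so it meets its own. Now let ties be broken in favor of the first edge. The edges before $f$ cannot carry everybody, so somebody takes $f$. She does so only when those edges are full up to her deadline. The next generation then finds nothing before its own deadline, and one of its members takes $f$ again.

\begin{remark}
As in the proof of SST, the last assertion concerns a suitable optimum and a suitable worst equilibrium. It cannot hold for all of them, as two identical edges with $\delta=1$ show.
\end{remark}

\subsection{Chain-of-parallel networks}

A \emph{chain} is the series composition of parallel networks $\cN^{(1)},\dots,\cN^{(H)}$, called its modules. SST state the next result for $\delta=\gamma$.

\begin{theorem}[SST, Theorem 4.2]\label{th:chain}
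For every chain and every $\delta\le\gamma$,
\[
\Opt(\cN,\delta)=\sum_{h=1}^H\Opt(\cN^{(h)},\delta),\qquad
\WEq(\cN,\delta)=\sum_{h=1}^H\WEq(\cN^{(h)},\delta).
\]
\end{theorem}

The outflow of a module can be irregular. This does no harm, because the deadlines for leaving one module bound the stages of entry into the next, and our argument uses only such a bound.

\section{Efficiency of equilibria}\label{se:efficiency}

Let $\delta=\gamma$. The price of anarchy is $\PoA=\WEq/\Opt$ and the price of stability is $\PoS=\BEq/\Opt$. The Braess ratio $\BR$ is the largest factor by which deleting edges reduces $\WEq$, the inflow being unchanged.

\begin{proposition}[SST, Proposition 5.5]\label{pr:ratio}
For every $n\ge4$ there is a network with $n$ vertices such that $\PoA=\BR=n-1$ and $\PoS=1$.
\end{proposition}

SST consider even $n$; for $n=2$ a single edge of length $1$ will do, with nothing to delete. Put $m=n-2$, and take the vertices $s,v_1,\dots,v_m,d$ with the following edges.
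\begin{center}
\begin{tabular}{llc}
edge & length & capacity\\ \hline
entrances $A_j=(s,v_j)$ & $1$ if $j=1$, otherwise $0$ & $1$\\
exits $B_j=(v_j,d)$ & $0$ if $j=1$, otherwise $1$ & $1$\\
chords $(v_{j+1},v_j)$, $j<m$ & $0$ & $2m$\\
bypass $(s,v_m)$ & $m$ & $m$
\end{tabular}
\end{center}
The bypass provides deadlines without raising the capacity of the network. The chords let the players build longer and longer queues on $A_1,\dots,A_m$. An extremal choice replaces the stage-by-stage description of these queues.

\section{Seasonal inflows}\label{se:seasonal}

Let the inflow repeat a vector $\bd=(\delta_1,\dots,\delta_K)$ whose entries sum to $K\gamma$. Latencies are now averaged per period, so that $K\bar L_{PK}$, with $P\to\infty$, replaces $\bar L_T$.

An \emph{elementary operation} moves one player from a stage $t$ with $\delta_t>\gamma$ to stage $t+1$, modulo $K$. Following SST, let $D(\bd)$ be the least number of operations that make the inflow uniform.

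\begin{proposition}[SST, Proposition 6.3]\label{pr:seasonal}
For every parallel network,
\[
\Opt(\cN,K,\bd)=K\sum_e\gamma_e\tau_e+D(\bd),\qquad
\WEq(\cN,K,\bd)=K\gamma\max_e\tau_e+D(\bd).
\]
\end{proposition}

Imagine that the players first pass a gate that releases $\gamma$ of them per stage. In the long run they wait there for a total of $D(\bd)$ per period, and their release stages provide the deadlines. The same deadlines give the following bound, which is the case of chains in conjecture~(c) of Section~7 of SST.

\begin{corollary}\label{co:seasonal}
For every chain, $\WEq(\cN,K,\bd)\le K\WEq(\cN,\gamma)+D(\bd)$.
\end{corollary}

\section{Conclusions and open problems}\label{se:conclusion}

The long-run latencies of parallel networks and chains can be found by counting slots, with no description of how the queues form. Our deadlines rely on every player being able to reach enough of the final slots in time. We do not settle the following questions.
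\begin{enumerate}
\item[(a)] Are there explicit deadlines that give the exact worst equilibrium latency of every series-parallel network?
\item[(b)] Does Corollary~\ref{co:seasonal} extend beyond chains, as SST conjecture?
\end{enumerate}

\appendix
\section{Proofs}

\subsection*{Proofs of Section~\ref{se:model}}

\begin{proof}[Proof of Lemma~\ref{le:slot}]
Everyone ahead of the player has reached the head of $e$ by stage $a+\tau_e$. From then on, she leaves as soon as fewer than $\gamma_e$ of them are present. This happens at the first stage at which they do not fill the slots.
\end{proof}

\subsection*{Proofs of Section~\ref{se:optimum}}

Let $M_T=\delta_1+\dots+\delta_T$.

\begin{lemma}\label{le:average}
Suppose that $M_T/T\to\delta$. Along any sequence of horizons $T\to\infty$ on which $\bar L_T(\sigma)$ is bounded, the total transit cost of $G_1,\dots,G_T$ is at least $c^*T-o(T)$.
\end{lemma}

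\begin{proof}
Among the first $M_T$ players, discard those whose latency exceeds $\sqrt T$. There are at most $T\bar L_T/\sqrt T=o(T)$ of them. Let $Tz^T_e$ be the number of traversals of $e$ by the others. Then $z^T$ is a static flow whose value tends to $\delta$. Each of these traversals takes a slot by stage $T+\sqrt T$, so $z^T_e\le\gamma_e(1+1/\sqrt T)$. Every limit point of the bounded sequence $z^T$ is thus feasible with value $\delta$, and costs at least $c^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimum}]
By Lemma~\ref{le:average}, every profile has $\liminf_T\bar L_T\ge c^*$. Now repeat $F^*$. As long as nobody has waited, each passage of a route $r$ through an edge $e$ brings at most $F^*_r$ players per stage to the head of $e$. The total is at most $\gamma_e$. Hence nobody ever waits, and $\bar L_T=c^*$ for all $T$.
\end{proof}

\subsection*{Proofs of Section~\ref{se:simple}}

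Let the players enter a parallel network at stages $a_1\le a_2\le\cdots$. For Theorem~\ref{th:parallel}, $a_i=t_i$. A slot of $e$ is \emph{open} to player $i$ if its stage is at least $a_i+\tau_e$ and no predecessor takes it. A slot that is not open to a player is not open to any later player.

The players ahead of $i$ on an edge are her predecessors who chose it. So, by Lemma~\ref{le:slot}, \emph{a profile is an equilibrium if and only if each player takes an earliest open slot}. The next two lemmas concern such profiles.

\begin{lemma}[Deadlines]\label{le:deadline}
Let $r_1\le r_2\le\cdots$ be integers that take each value at most $\delta$ times, with $r_i\ge a_i$. Then every player $i$ exits by stage $r_i+\theta$.
\end{lemma}

\begin{proof}
By induction on $i$, a predecessor $k$ who exits at stage $r_i+\theta$ has $r_k=r_i$. There are fewer than $\delta$ such predecessors. The edges $e\preceq f$ have length at most $\theta$ and at least $\delta$ slots at that stage. So one of these slots is open to $i$.
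\end{proof}

\begin{lemma}[Lock-in]\label{le:lock}
Let the inflow be $\delta$, and let ties go to the first edge in the order $\prec$. Suppose that, for some integer $c\ge0$, we have $a_i\le t_i+c$ for all $i$, with equality for all large $i$. Then, for all large $t$, the whole of $G_t$ exits at stage $x_t=t+c+\theta$, and $\kappa_e$ of its members use edge $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:deadline}, $G_t$ exits by stage $x_t$. Up to stage $x_T$, the edges before $f$ have at most $(\delta-1)(T+c+\theta)$ slots for $\delta T$ players. So infinitely many players use an edge $e\succeq f$. Take one of them, in a generation $G_t$ from which on $a_i=t_i+c$. She exits no earlier than $x_t$. By the tie-breaking rule, no slot up to stage $x_t$ on an edge before $f$ was open to her, so none is open to $G_{t+1}$. The other edges have length at least $\theta$. Hence no member of $G_{t+1}$ can exit before $x_{t+1}$. At that stage all earlier generations have left, so $G_{t+1}$ takes the first $\delta$ slots in the order $\prec$, that is, $\kappa_e$ slots on each edge $e$. Since $\kappa_f\ge1$, a member of $G_{t+1}$ uses $f$, and the argument repeats.
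\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:parallel}]
By Theorem~\ref{th:optimum}, repeating $\kappa$ is optimal. By Lemma~\ref{le:deadline} with $r_i=t_i$, nobody pays more than $\theta$ in any equilibrium. By Lemma~\ref{le:lock} with $c=0$, there is an equilibrium in which every late generation has flow $\kappa$ and pays $\delta\theta$.
\end{proof}

This completes the proof of the main theorem. For networks with intermediate vertices, we need to know that equilibria can still be built one player at a time.

In an acyclic network, suppose that the predecessors of $i$ have booked their slots. Define labels in topological order, starting from $\lambda_i(s)=t_i$. A slot of $e=(v,w)$ is \emph{open} to $i$ if it is not booked and its stage is at least $\lambda_i(v)+\tau_e$. The label $\lambda_i(w)$ is the earliest stage of an open slot on an edge into $w$, and the edges that attain it are \emph{tight}. Player $i$ plays \emph{greedily} if she picks a route of tight edges and books an earliest open slot on each of them. By induction along the topological order, $\lambda_i(v)$ is nondecreasing in $i$, and a slot open to a player was open to her predecessors.

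\begin{lemma}\label{le:greedy}
In an acyclic network, the equilibria are exactly the profiles in which everybody plays greedily. In such a profile each player takes the slots she booked.
\end{lemma}

\begin{proof}
Let the predecessors of $i$ play greedily, and let all other routes be arbitrary. We claim that, at each vertex $v$, every $k<i$ who visits $v$ arrives at $\lambda_k(v)$, and no $k\ge i$ arrives before $\lambda_i(v)$. This holds at $s$. Suppose it holds at the tail $v$ of an edge $e$. Then the players $k<i$ who use $e$ enter it in order of priority, ahead of all others. By Lemma~\ref{le:slot} they take their booked slots, and the others can only take slots open to $i$. The claim follows by induction along the topological order.

Moreover, if $i$ is at $v$ at stage $\lambda_i(v)$, then she is next in line on $e$ and takes its earliest open slot. Every vertex $w$ is the end of a tight path from $s$, so $\lambda_i(w)$ is the earliest stage at which she can reach $w$. She attains this at every vertex of her route if and only if the route is tight. Induction on $i$ concludes the proof.
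\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chain}]
The static problem splits over the modules, so Theorem~\ref{th:optimum} gives the first formula. By Lemma~\ref{le:greedy}, the equilibria are the profiles in which players enter each module in order of priority and take an earliest open slot there. Let $\theta_h$ be the value of $\theta$ for module $h$. By Lemma~\ref{le:deadline} and induction on $h$, player $i$ leaves module $h$ by stage $t_i+\theta_1+\dots+\theta_h$. If ties follow $\prec$ in every module, then Lemma~\ref{le:lock}, with $c=\theta_1+\dots+\theta_{h-1}$, gives equality for all large $i$. Hence $\WEq(\cN,\delta)=\delta\sum_h\theta_h$.
\end{proof}

\subsection*{Proofs of Section~\ref{se:efficiency}}

\begin{proof}[Proof of Proposition~\ref{pr:ratio}]
The exits form a cut, and the $m$ routes $A_jB_j$ are edge-disjoint, so $\gamma=m$. Nobody waits on the bypass, since a generation has $m$ players. Nobody waits on a chord, since at most $2m$ players per stage leave the edges out of $s$. We use Lemma~\ref{le:greedy} throughout.

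\medskip\noindent\emph{Optimum.}
A feasible flow of value $m$ saturates the exits, at cost $m-1$. At most $m-1$ units leave $s$ at no cost, so $c^*\ge m$. The routes $A_jB_j$ attain this bound. Thus $\Opt=m$.

\medskip\noindent\emph{Deleting edges.}
Without the chords and the bypass, the network acts as $m$ parallel edges of length $1$, and its worst equilibrium latency is $m$. No subnetwork can do better than $\Opt$. Thus $\BR=\PoA$.

\medskip\noindent\emph{Best equilibrium.}
Let player $1$ take $A_2$, the chord and $B_1$. Let the rest of $G_1$ take $A_jB_j$ for $j=3,\dots,m,1$, and let every later generation take $A_jB_j$ for $j=2,\dots,m,1$, in these orders. Each player after the first pays $1$. She cannot pay $0$, because the slot of $B_1$ at her departure stage is taken. She also reaches $v_j$ as early as possible, because $A_1$ is used only when the current slots of the other entrances are taken. So this is an equilibrium, and $\PoS=1$.

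\medskip\noindent\emph{Nobody pays more than $m+1$ in equilibrium.}
Suppose this holds for the generations before $G_t$. Then a member of $G_t$ finds a free slot on some exit at stage $t+m+1$. It is open to her, since the bypass and the chords bring her to any $v_j$ by stage $t+m$.

\medskip
It remains to find an equilibrium in which all late players pay $m+1$. Then $\WEq=m(m+1)$, and $\PoA=m+1=n-1$.

\medskip\noindent\emph{Step 1: rounds.}
A \emph{history} consists of greedy choices by finitely many initial players. A slot of an exit is \emph{lost} if it is free and earlier than the arrival of the last of these players. It then stays free forever. If that player is in $G_t$, at most $m(t+m+1)-m(t-1)=m(m+2)$ slots are lost. Fix a history that loses as many slots as possible. From now on consider only its continuations, and only stages $x$ after its last arrival.

No further slot is lost. So the players who arrive at stage $x$ are $m$ consecutive players, the same in every continuation, one on each exit. Call them \emph{round} $x$. A slot of this round that is still free will be taken by the current player or a later one, so it is open to the current player. We may therefore prescribe the order in which a round uses the exits.

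Let $G_T$ contain the last member of round $x$. The other members are in $G_{T-1}\cup G_T$, and $x-T$ does not depend on $x$. If $x-T\ge m+1$, we are done. Assume, for a contradiction, that $x-T\le m$.

\medskip\noindent\emph{Step 2: avoiding the bypass.}
As long as $B_m$ is unused in round $x$, the entrance $A_m$ has a slot open to the current player by stage $x-1$. Otherwise we could leave $B_m$ to the last member, who could reach $v_m$ by stage $x-1$ neither through $A_m$ nor through the bypass, as $T+m\ge x$. The bypass delivers no member before stage $T-1+m\ge x-1$. So every member up to and including the user of $B_m$ has a tight route to her exit that avoids it.

\medskip\noindent\emph{Step 3: an extremal round.}
At the start of round $x$, let $y_j$ be the stage following the last booked slot of $A_j$, or $1$ if there is none. No earlier slot of $A_j$ is open, and $y_j\le x$. Choose the continuation and the round so as to maximize the nonpositive integer
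\[
\Phi=\sum_{j=1}^m j\,(y_j-x).
\]
Suppose this round is played without the bypass. The user of $B_j$ enters by some $A_l$ with $l\ge j$ and raises $y_l$ by at least one, while $x$ rises by one. As $\Phi$ cannot increase, it follows that
\begin{equation}\label{eq:rigid}
\text{for every $j$, the user of $B_j$ takes the slot of $A_j$ at stage $y_j$.}
\end{equation}

First, $y_1\ge T+1$. Otherwise play the round in the order $B_2,\dots,B_m,B_1$. By Step~2 the first $m-1$ members can avoid the bypass. So can the last, because $A_1$ offers her stage $T+1\le T+m$. But she cannot take its slot at stage $y_1\le T$, which contradicts \eqref{eq:rigid}.

Second, $y_j<y_{j+1}$ for $j<m$. To see this, play the round in the order $B_1,\dots,B_m$ without the bypass. The user of $B_j$ reaches $v_j$ at stage $y_j$. The slot of $A_{j+1}$ at stage $y_{j+1}$ is open to her, since the next player takes it. If $y_{j+1}\le y_j$, she could instead enter by $A_{j+1}$ and the chord. The round could then be completed by Step~2, which contradicts \eqref{eq:rigid}.

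Finally, $B_m$ has length $1$, so $x\ge y_m+1\ge y_1+m\ge T+m+1$. This is the desired contradiction.
\end{proof}

\subsection*{Proofs of Section~\ref{se:seasonal}}

\begin{proof}[Proof of Proposition~\ref{pr:seasonal}]
Put $M_0=0$ and
\[
\mu=\max_{t\ge0}(\gamma t-M_t),\qquad q_t=M_t-\gamma t+\mu,\qquad r_i=\lceil(i+\mu)/\gamma\rceil .
\]
Then $q$ is the unique $K$-periodic sequence with $q_t-q_{t-1}=\delta_t-\gamma$ and minimum $0$. An elementary operation at $t$ requires $q_t>q_{t-1}\ge0$. It lowers $q_t$ by one and leaves the rest of the period unchanged. An operation is available unless the inflow is uniform, that is, unless $q=0$. Hence
\[
D(\bd)=q_1+\dots+q_K .
\]

We have $t_i\le t$ if and only if $i\le M_t$, and $r_i\le t$ if and only if $i\le M_t-q_t$. So $r_i-t_i$ is nonnegative and bounded, and for large $t$ exactly $q_t$ players satisfy $t_i\le t<r_i$. Therefore
\begin{equation}\label{eq:gate}
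\sum_{i\le M_T}(r_i-t_i)=\sum_{t\le T}q_t+O(1)=\frac TK\,D(\bd)+O(1).
\end{equation}
The sequence $r$ takes each value at most $\gamma$ times, and each large value exactly $\gamma$ times.

\medskip\noindent\emph{Optimum.}
Among the players with a given value of $r_i$, send at most $\gamma_e$ to edge $e$. Lemma~\ref{le:deadline}, applied to each edge separately, shows that player $i$ waits at most $r_i-t_i$. With \eqref{eq:gate}, this gives the upper bound.

Conversely, let $w_i$ be the waiting times under any profile, and fix $t^*$ with $q_{t^*}=0$. At most $\gamma_e$ users of $e$ share a value of $t_i+w_i$, so at most $\gamma$ players do. Of the $\gamma(t-t^*)+q_t$ players who depart in $(t^*,t]$, at least $q_t$ thus satisfy $t_i\le t<t_i+w_i$. Summing over $t\le T$, the first $T$ generations wait at least $TD(\bd)/K-O(1)$ in total. Along horizons with bounded average latency, Lemma~\ref{le:average} shows that their transit cost is at least $T\sum_e\gamma_e\tau_e-o(T)$. This gives the lower bound.

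\medskip\noindent\emph{Equilibrium.}
Take $\delta=\gamma$ in Lemma~\ref{le:deadline}, so that $f$ is the last edge and $\theta=\max_e\tau_e$. In every equilibrium player $i$ exits by stage $r_i+\theta$. In view of \eqref{eq:gate}, it suffices to find an equilibrium with equality for all large $i$.

Let ties follow $\prec$. For every $t$, at least $\gamma t-\mu$ of the $\gamma(t+\theta)$ slots up to stage $t+\theta$ are used. So only finitely many slots are never used. Choose a large $t$ with $q_t=0$. Some player leaves $f$ at stage $t+\theta$, and she departed by stage $t$. No slot up to stage $t+\theta$ on another edge was open to her. As $f$ has length $\theta$, all generations after $G_t$ exit after stage $t+\theta$. They do so in order of priority and at most $\gamma$ at a time. Hence, for $k\ge1$, player $i=M_t+k$ exits no earlier than $t+\theta+\lceil k/\gamma\rceil$. Since $M_t+\mu=\gamma t$, this equals $r_i+\theta$.
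\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:seasonal}]
Define $r_i$ as in the previous proof, and $\theta_h$ as in the proof of Theorem~\ref{th:chain} with $\delta=\gamma$. By Lemmas~\ref{le:greedy} and~\ref{le:deadline}, in every equilibrium player $i$ leaves module $h$ by stage $r_i+\theta_1+\dots+\theta_h$. Now use \eqref{eq:gate} and $\WEq(\cN,\gamma)=\gamma\sum_h\theta_h$.
\end{proof}

\end{document}
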